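\documentclass{amsart}
\usepackage{amssymb}

\title{Mixed pentagon, inflation and distribution relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf k}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\newcommand{\kd}{\mathfrak{kd}}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\grtm}{\mathfrak{grtm}}
\newcommand{\grtmd}{\mathfrak{grtmd}}
\newcommand{\GRT}{\mathrm{GRT}_1}
\newcommand{\GRTM}{\mathrm{GRTM}}
\newcommand{\GRTMD}{\mathrm{GRTMD}}
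\newcommand{\Pseudo}{\mathrm{Pseudo}}
\newcommand{\Psdist}{\mathrm{Psdist}}
\newcommand{\new}{\mathrm{new}}

\begin{document}

\begin{abstract}
We determine, at every level $N$, how far the mixed pentagon equation is from
implying the distribution relations. In degrees $\geqslant 2$ the cyclotomic
Grothendieck--Teichm\"uller Lie algebra is the direct sum of the subalgebra
defined by these relations and of solutions inflated from the proper divisors
of $N$. Together with the recent proof of the Deligne--Drinfeld conjecture,
inflation shows that every cyclotomic associator lifts to every multiple of its
level. We also study the mixed pentagon equation over an arbitrary finite group,
and prove that it has a solution lying over a Drinfeld associator exactly when
the group is cyclic.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Drinfeld \cite{Dr} introduced the set $\mathrm M_1$ of associators and the
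Grothendieck--Teichm\"uller group $\GRT$, which acts simply transitively on it.
The unipotent part of the motivic Galois group of mixed Tate motives over $\Z$
maps to $\GRT$. This map is now known to be an isomorphism. Injectivity is due
to Brown \cite{Bw}, and surjectivity, the remaining half of the
Deligne--Drinfeld conjecture, is due to OpenAI \cite{O}. Shorter proofs were
given by Willwacher \cite{W} and by Enriquez and Schneps \cite{ES}.

For each $N\geqslant1$, Enriquez \cite{E} defined a group $\GRTM(N)$ and a
torsor $\Pseudo(N)$ of cyclotomic associators. Their main defining equation is
the mixed pentagon equation. By imposing the distribution relations, one for
each divisor $N'$ of $N$, he obtained a subgroup $\GRTMD(N)$ and a subtorsor
$\Psdist(N)$. Enriquez and Furusho \cite{EF} began to eliminate redundant
equations from these definitions. They proved that the relation for $N'=1$
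follows from the mixed pentagon equation, so that $\GRTM(p)=\GRTMD(p)$ for a
prime $p$, and they asked whether the Lie algebra of $\GRTMD(N)$ is the image of
the motivic Lie algebra. Hirose \cite{H}, building on \cite{HS}, proved this for
$N=2$ and asked the same for $\GRTM(N)$ or a similar subgroup.

We do not decide whether $\GRTMD(N)$ is motivic for any $N\geqslant3$; see
Question \ref{q:three}. We settle three other questions on the structure of the
theory:
\begin{enumerate}
\renewcommand{\theenumi}{\Alph{enumi}}
\item the difference between $\GRTM(N)$ and $\GRTMD(N)$, for every $N$;
\item the lifting of solutions from one level to a higher one;
\item the finite groups that can take the place of $\Z/N\Z$.
\end{enumerate}

(A). Let $\grtm(N)\supset\grtmd(N)$ be the Lie algebras of the two groups, and
let $\fk(N)\supset\kd(N)$ be the kernels of their projections to $\grt$. Our
starting point is that an element of $\fk(M)$ can be pulled back along the
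surjection $\Z/dM\Z\to\Z/M\Z$. This gives an injective morphism
$\iota_d:\fk(M)\to\fk(dM)$, which we call \emph{inflation}. Inflation accounts
for every failure of the distribution relations.

\begin{thm}[{\bf Theorem \ref{thm:decomposition}}]
For every $N\geqslant1$ and every degree $n\geqslant2$,
$$\grtm(N)_n=\grtmd(N)_n\ \oplus
\bigoplus_{M\mid N,\ 1<M<N}\iota_{N/M}\,\kd(M)_n .$$
\end{thm}

For prime $N$ the last sum is empty, and we recover the result of \cite{EF}.
For composite $N$ the elimination can go no further than one distribution
relation for each prime factor of $N$, and the motivic image has infinite
codimension in $\grtm(N)$ (Corollary \ref{cor:independent}). The counterpart for
groups and torsors is Theorem \ref{thm:factorization}.

(B). The groups and torsors form a tower under the maps
$\pi_d$ induced by the coverings $z\mapsto z^d$. We show that the equations of a
higher level impose no new condition on the image of $\pi_d$.

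\begin{thm}[{\bf Theorem \ref{thm:lifting}}]
For all $M,d\geqslant1$, the maps
$$\pi_d:\GRTM(dM)\to\GRTM(M)\quad\text{and}\quad
\pi_d:\Pseudo(dM)\to\Pseudo(M)$$
are surjective.
\end{thm}

(C). The mixed pentagon equation makes sense over any finite group $\Gamma$. Its
unknown is a pair $(g,h)$, where $g$ is a series in two variables that plays the
role of the associator.

\begin{thm}[{\bf Theorems \ref{thm:cyclic} and \ref{thm:Klein}}]
The mixed pentagon equation over a finite group $\Gamma$ has a solution $(g,h)$
with $g\in\mathrm M_1$ if and only if $\Gamma$ is cyclic. In that case every
$g\in\mathrm M_1$ occurs. If the Sylow $2$-subgroups of $\Gamma$ are not cyclic,
then $g=1$ for every solution.
\end{thm}

Definitions and known results are recalled in \S\ref{sec:review}. Inflation is
constructed in \S\ref{sec:inflation}, where (B) is proved. Result (A) is proved
in \S\ref{sec:distribution} and result (C) in \S\ref{sec:noncyclic}. Among the
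theorems above, the Deligne--Drinfeld theorem is needed only for (B) and for the
assertion in (C) that every associator occurs.

\section{The cyclotomic Grothendieck--Teichm\"uller group}\label{sec:review}

We follow \cite{E} and \cite[\S2]{EF}, but state the mixed pentagon equation for
an arbitrary finite group. The base field $\kk$ has characteristic $0$. Lie
algebras are completed with respect to degree, and a subscript $n$ denotes the
part of degree $n$. The coefficient of a word $w$ in a series $h$ is $c_w(h)$.
We omit the field and the index $(\bar1,1)$ from the notation of \cite{EF}.

Let $\Gamma$ be a finite group with identity $e$. Let $\ff_\Gamma$ be the free
Lie algebra on $A$ and $B(a)$, $a\in\Gamma$. For a series $h$ in these letters,
$h(X;Y(a))$ is its image under $A\mapsto X$, $B(a)\mapsto Y(a)$. For the trivial
group we write $\ff$ and $B$.

The Lie algebra $\ft_{4,\Gamma}$ has generators $t^{1i}$ and $t^{ij}(a)$, where
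$i\neq j$ lie in $\{2,3,4\}$ and $a\in\Gamma$. Put $t^{ij}=\sum_at^{ij}(a)$. The
relations are, for $\{i,j,k\}=\{2,3,4\}$ and $a,b\in\Gamma$,
\begin{gather}
t^{ij}(a)=t^{ji}(a^{-1}),\qquad
[t^{ij}(a),t^{ik}(ab)+t^{jk}(b)]=0,\label{rel1}\\
[t^{1i},t^{jk}(a)]=[t^{1i},t^{1j}+t^{ij}]
=[t^{1i}+t^{1j}+t^{ij},t^{ij}(a)]=0.\label{rel2}
\end{gather}

\begin{defn}
A \emph{solution over $\Gamma$} is a pair
$(g,h)\in\exp\ff\times\exp\ff_\Gamma$ satisfying the \emph{mixed pentagon
equation} in $\exp\ft_{4,\Gamma}$:
\begin{multline}\label{pentagon}
h\bigl(t^{12};t^{23}(a)+t^{24}(a)\bigr)\,h\bigl(t^{13}+t^{23};t^{34}(a)\bigr)\\
=g\bigl(t^{23}(e),t^{34}(e)\bigr)\,
h\bigl(t^{12}+t^{13}+t^{23};t^{24}(a)+t^{34}(a)\bigr)\,
h\bigl(t^{12};t^{23}(a)\bigr).
\end{multline}
A \emph{Lie solution over $\Gamma$} is a pair
$(\varphi,\psi)\in\ff\times\ff_\Gamma$ satisfying the same equation with sums in
place of products.
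\end{defn}

The part of degree $1$ of \eqref{pentagon} reads
$c_A(h)t^{12}+c_A(g)t^{23}(e)+c_B(g)t^{34}(e)=0$. Hence
\begin{equation}\label{linear}
c_A(h)=c_A(g)=c_B(g)=0 .
\end{equation}

\begin{lem}[{\cite[\S2]{EF}}]\label{lem:trivial}
A solution over the trivial group satisfies $h=e^{cB}g$, where $c=c_B(h)$.
A Lie solution over the trivial group satisfies $\psi=c_B(\psi)B+\varphi$.
\end{lem}

\begin{proof}
Put $t^{12}=t^{13}=t^{14}=0$. In the quotient, $z=t^{23}+t^{24}+t^{34}$ is
central and $t^{23},t^{34}$ generate a free Lie algebra. By \eqref{linear},
equation \eqref{pentagon} becomes
$e^{c(z-t^{34})}h(t^{23};t^{34})=g(t^{23},t^{34})e^{cz}$. The Lie case is the
same.
\end{proof}

We identify $\Z/N\Z$ with the additive group $C_N=\frac1N\Z/\Z\subset\Q/\Z$ and
write $\ff_N$ for $\ff_{C_N}$. Put $C=-A-\sum_aB(a)$. Define automorphisms
$\tau_b$ ($b\in C_N$) and $\sigma$ of $\ff_N$ by
$$\tau_b:A\mapsto A,\ B(a)\mapsto B(a+b),\qquad
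\sigma:A\mapsto C,\ B(a)\mapsto B(-a).$$

\begin{defn}[\cite{E}, with the normalization of \cite{EF}]
The Lie algebra $\grtm(N)$ consists of the Lie solutions $(\varphi,\psi)$ over
$C_N$ such that $\varphi\in\grt$, $c_{B(0)}(\psi)=0$, and
\begin{gather}
(1-\tau_{1/N})(\psi-\sigma\psi)=0,\label{octagon}\\
\sum_{a\in C_N}[\tau_a\psi,B(a)]+[\psi-\sigma\psi,C]=0.\label{special}
\end{gather}
\end{defn}

These are the octagon equation and the special derivation condition. On the
second component the bracket is
$[\psi_1,\psi_2]+\bar D_{\psi_2}\psi_1-\bar D_{\psi_1}\psi_2$, where
$\bar D_\psi$ is the derivation
\begin{equation}\label{derivation}
A\mapsto[\psi,A],\qquad B(a)\mapsto[\psi-\tau_a\psi,B(a)].
\end{equation}
The corresponding pro-unipotent group is $\GRTM(N)$. Its elements are solutions
$(g,h)$ over $C_N$ with $g\in\GRT$, and its product is written $\circ$. It acts
simply transitively on the right on a non-empty set $\Pseudo(N)$ of solutions
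with $g\in\mathrm M_1$, which is defined by a variant of the octagon equation
\cite{E}. For $N=1$ we recover $\grt$, $\GRT$ and $\mathrm M_1$.

For $N=dM$ define morphisms $\pi_d,\delta_d:\ff_N\to\ff_M$ by
$$\pi_d:A\mapsto dA,\ B(a)\mapsto B(da),\qquad
\delta_d:A\mapsto A,\ B(a)\mapsto
\begin{cases}B(a)&(a\in C_M),\\0&(a\notin C_M).\end{cases}$$
They are denoted by $\pi_{NM}$ and $\delta_{NM}$ in \cite{EF}. After the
coefficient of $B(0)$ is normalized to be zero, they induce morphisms
$\grtm(N)\to\grtm(M)$ that do not change $\varphi$. Likewise $\pi_d$ induces
compatible morphisms of the groups and of the torsors \cite{E,EF}. By Lemma
\ref{lem:trivial} we have $\varphi=\delta_N\psi$, so we often denote an element
of $\grtm(N)$ by $\psi$ alone.

\begin{defn}[\cite{E}]
The Lie subalgebra $\grtmd(N)\subset\grtm(N)$ is defined by the
\emph{distribution relations}
\begin{equation}\label{distribution}
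(\pi_d-\delta_d)\psi\in\kk B(0)\qquad(d\mid N).
\end{equation}
\end{defn}

The corresponding subgroup is $\GRTMD(N)$. The analogous relations in
$\Pseudo(N)$ define a non-empty $\GRTMD(N)$-torsor $\Psdist(N)$. We put
$$\fk(N)=\{(\varphi,\psi)\in\grtm(N):\varphi=0\},\qquad
\kd(N)=\fk(N)\cap\grtmd(N),$$
and let $\mathrm K(N)\subset\GRTM(N)$ be the subgroup with Lie algebra $\fk(N)$.
Note that $\fk(1)=0$.

Let $\fm(N)$ be the Lie algebra of the unipotent part of the motivic Galois
group of mixed Tate motives over $\Z[\mu_N,1/N]$. Its action on the fundamental
groupoid of $\mathbf G_m\setminus\mu_N$ gives a graded morphism
$\fm(N)\to\grtmd(N)$ (\cite[\S5]{DG}, \cite[\S2]{EF}). The composite of this
morphism with the projection to $\grt$ factors through the natural surjection
$\fm(N)\to\fm(1)$. The Lie algebra $\fm(1)$ is free on one generator in each odd
degree $\geqslant3$.

\begin{thm}[\cite{Bw,O}; see also \cite{W,ES}]\label{thm:DD}
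The morphism $\fm(1)\to\grt$ is an isomorphism.
\end{thm}

\section{Inflation}\label{sec:inflation}

There are three ways to change the group in the mixed pentagon equation. For
cyclic groups the first two are Enriquez's $\delta_d$ and $\pi_d$.

\begin{lem}\label{lem:change}
Let $H$ be a subgroup and $K$ a normal subgroup of $\Gamma$, and write $\bar a$
for the class of $a$ in $\Gamma/K$. Define
\begin{align*}
\delta&:\ff_\Gamma\to\ff_H,&A&\mapsto A,&
 B(a)&\mapsto B(a)\text{ if $a\in H$, and $0$ otherwise},\\
\pi&:\ff_\Gamma\to\ff_{\Gamma/K},&A&\mapsto|K|A,&B(a)&\mapsto B(\bar a),\\
\iota&:\ff_{\Gamma/K}\to\ff_\Gamma,&A&\mapsto A,&
 B(u)&\mapsto\textstyle\sum_{\bar a=u}B(a).
\end{align*}

(1). If $(g,h)$ is a solution over $\Gamma$, then $(g,\delta h)$ is a solution
over $H$ and $(g,\pi h)$ is a solution over $\Gamma/K$.

(2). If $(1,h)$ is a solution over $\Gamma/K$, then $(1,\iota h)$ is a solution
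over $\Gamma$.

The same statements hold for Lie solutions, with $0$ in place of $1$.
\end{lem}

\begin{proof}
Define the three maps on the generators of $\ft_{4,\bullet}$ by the same
formulas, with $t^{1i}$ in place of $A$ and $t^{ij}(a)$ in place of $B(a)$. Each
of them multiplies $t^{1i}$ and $t^{ij}$ by the same factor, so it respects
\eqref{rel2}. The first relation of \eqref{rel1} is clearly respected.

The map $\pi$ sends the second relation of \eqref{rel1} to one of the same form.
So does $\delta$ if $a,b\in H$. If $a\notin H$, or if $a\in H$ and $b\notin H$,
then $\delta$ kills one side of the bracket. For $\iota$ and $u,v\in\Gamma/K$ we
have
$$\bigl[\iota t^{ij}(u),\iota t^{ik}(uv)+\iota t^{jk}(v)\bigr]
=\sum_{\bar a=u}\ \sum_{\bar b=v}[t^{ij}(a),t^{ik}(ab)+t^{jk}(b)]=0,$$
because for fixed $a$ the product $ab$ runs once through the class $uv$.

We therefore have three Lie algebra morphisms, and we apply them to
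\eqref{pentagon}. The four factors containing $h$ become the corresponding
factors for $\delta h$, $\pi h$ or $\iota h$. The factor containing $g$ is
preserved by $\delta$ and $\pi$. In (2) this factor is absent.
\end{proof}

For the surjection $C_{dM}\to C_M$ given by multiplication by $d$, we obtain
the \emph{inflation}
$$\iota_d:\ff_M\to\ff_{dM},\qquad A\mapsto A,\quad
B(b)\mapsto\sum_{da=b}B(a).$$
It is injective, since the images of the generators are linearly independent
elements of degree $1$.

\begin{prop}\label{prop:inflation}
Inflation restricts to an injective Lie algebra morphism
$\iota_d:\fk(M)\to\fk(dM)$.
\end{prop}

\begin{proof}
Let $\psi\in\fk(M)$. By Lemma \ref{lem:change}, $(0,\iota_d\psi)$ is a Lie
solution, and $c_{B(0)}(\iota_d\psi)=c_{B(0)}(\psi)=0$. On generators one checks
$$\iota_dC=C,\qquad\sigma\iota_d=\iota_d\sigma,\qquad
\tau_a\iota_d=\iota_d\tau_{da}\quad(a\in C_{dM}).$$
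In particular
$$\sum_{a\in C_{dM}}[\tau_a\iota_d\psi,B(a)]
=\sum_{b\in C_M}[\iota_d\tau_b\psi,\iota_dB(b)].$$
So the left sides of \eqref{octagon} and \eqref{special} for $\iota_d\psi$ are
the images under $\iota_d$ of those for $\psi$, and they vanish. The same
formulas and \eqref{derivation} give
$\bar D_{\iota_d\psi}\,\iota_d=\iota_d\,\bar D_\psi$, so $\iota_d$ preserves the
bracket.
\end{proof}

We also write $\iota_d$ for the induced morphism
$\mathrm K(M)\to\mathrm K(dM)$.

\begin{lem}\label{lem:commutation}
The following identities hold on $\ff_M$ whenever both sides are defined.

(1). $\pi_d\pi_{d'}=\pi_{dd'}$, $\delta_d\delta_{d'}=\delta_{dd'}$,
$\iota_d\iota_{d'}=\iota_{dd'}$ and $\pi_d\delta_{d'}=\delta_{d'}\pi_d$.

(2). If $d$ and $d'$ are coprime, then $\pi_{d'}\iota_d=\iota_d\pi_{d'}$ and
$\delta_{d'}\iota_d=\iota_d\delta_{d'}$.

(3). In degree $n$, the map $\pi_d\iota_d$ is multiplication by $d^n$.

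(4). If $d>1$, then $(\pi_d-\delta_d)\iota_d$ is injective in every degree
$n\geqslant1$.
\end{lem}

\begin{proof}
It suffices to check (1)--(3) on generators. The commutation rules for
$\delta_{d'}$ hold because $a\in C_{dL}$ if and only if $da\in C_L$. The rule for
$\pi_{d'}$ in (2) holds because multiplication by $d'$ is a bijection from
$\{a:da=b\}$ to $\{a:da=d'b\}$. The morphism $\pi_d\iota_d$ multiplies each
generator by $d$, which gives (3).

For (4), put $U=\delta_d\iota_d$. Then $U^k$ fixes $A$ and sends $B(b)$ to the
sum of the $B(a)$ with $a\in C_M$ and $d^ka=b$. It depends only on $d^k$ modulo
$M$, so $U$ has finitely many distinct powers. Every eigenvalue of $U$ is
therefore $0$ or a root of unity, and $d^n$ is not an eigenvalue.
\end{proof}

\begin{thm}\label{thm:lifting}
For all $M,d\geqslant1$, the map $\pi_d$ induces surjections
$$\grtm(dM)\to\grtm(M),\quad\GRTM(dM)\to\GRTM(M),\quad
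\Pseudo(dM)\to\Pseudo(M).$$
\end{thm}

\begin{proof}
Let $(\varphi,\psi)\in\grtm(M)_n$. There is an element
$(\varphi,\psi')\in\grtm(dM)_n$ with the same first component. For $n\geqslant2$
this follows from Theorem \ref{thm:DD} and the surjectivity of
$\fm(dM)\to\fm(1)$. For $n=1$ we have $\varphi=0$ and take $\psi'=0$. Then
$\psi-\pi_d\psi'\in\fk(M)_n$, and by Proposition \ref{prop:inflation} and Lemma
\ref{lem:commutation} (3),
$$\psi'+d^{-n}\iota_d(\psi-\pi_d\psi')$$
is an element of $\grtm(dM)_n$ that maps to $\psi$.

A surjection of graded Lie algebras induces a surjection of the corresponding
pro-unipotent groups. A morphism of non-empty torsors over a surjective morphism
of groups is surjective.
\end{proof}

\section{Mixed pentagon and distribution relations}\label{sec:distribution}

For a prime $q$ put $D_q=\pi_q-\delta_q$. Lemma \ref{lem:commutation} (1) gives
$$\pi_{dq}-\delta_{dq}=\pi_dD_q+\delta_q(\pi_d-\delta_d),$$
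and the maps $\pi_d$, $\delta_d$ send $B(0)$ to $B(0)$. By induction on $d$, the
distribution relations \eqref{distribution} are equivalent to
\begin{equation}\label{prime-distribution}
D_q\psi\in\kk B(0)\qquad\text{for all primes }q\mid N .
\end{equation}

The next lemma is modelled on the decomposition of modular forms into newforms
and oldforms \cite{AL}. For a subspace $L$ of $\ff_N$, let $L^\new$ be the
intersection of the kernels of the $D_q$, $q\mid N$, on $L$.

\begin{lem}\label{lem:splitting}
Fix $n\geqslant1$. Suppose given subspaces
$L_0(N)\subset L(N)\subset(\ff_N)_n$ for all $N$, such that
$$D_qL(qM)\subset L_0(M),\qquad\iota_qL_0(M)\subset L_0(qM)$$
for every $M$ and every prime $q$. Then
$$L(N)=L(N)^\new\oplus\bigoplus_{d\mid N,\ d>1}\iota_d\,L_0(N/d)^\new .$$
\end{lem}

\begin{proof}
For a set $S$ of primes, let a superscript $S$ denote the intersection of the
kernels of the $D_\ell$, where $\ell\in S$ divides the level. Let $q\notin S$ be
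prime. A prime $\ell\in S$ divides $M$ if and only if it divides $qM$, and then
$D_\ell$ commutes with $D_q$ and with $\iota_q$ by Lemma \ref{lem:commutation}.
Thus we have maps
$$L_0(M)^S\xrightarrow{\ \iota_q\ }L_0(qM)^S\subset L(qM)^S
\xrightarrow{\ D_q\ }L_0(M)^S .$$
Their composite is injective by Lemma \ref{lem:commutation} (4). It is bijective
because $L_0(M)^S$ is finite-dimensional. Hence
$$L(qM)^S=L(qM)^{S\cup\{q\}}\oplus\iota_qL_0(M)^S,$$
and the same holds with $L_0$ in place of $L$.

Let $q^v$ be the exact power of $q$ dividing $N$. At level $N/q^v$ the condition
at $q$ is empty. Applying the last formula $v$ times, we get
$$L(N)^S=L(N)^{S\cup\{q\}}\oplus
\bigoplus_{j=1}^{v}\iota_{q^j}L_0(N/q^j)^{S\cup\{q\}},$$
and again the same holds for $L_0$. Now start with $S=\emptyset$ and add the
prime factors of $N$ one at a time, decomposing every summand at each step. Since
the $\iota_d$ are injective and $\iota_d\iota_{d'}=\iota_{dd'}$, the result is
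the required direct sum.
\end{proof}

\begin{thm}\label{thm:decomposition}
For $N\geqslant1$ and $n\geqslant2$,
$$\grtm(N)_n=\grtmd(N)_n\ \oplus
\bigoplus_{M\mid N,\ 1<M<N}\iota_{N/M}\,\kd(M)_n .$$
In particular
$$\dim\grtm(N)_n-\dim\grtmd(N)_n=\sum_{M\mid N,\ 1<M<N}\dim\kd(M)_n .$$
\end{thm}

\begin{proof}
Take $L(N)=\grtm(N)_n$ and $L_0(N)=\fk(N)_n$. The first hypothesis of Lemma
\ref{lem:splitting} holds because neither $\pi_q$ nor $\delta_q$ changes
$\varphi$. The second is Proposition \ref{prop:inflation}. As $n\geqslant2$,
\eqref{prime-distribution} shows that $L(N)^\new=\grtmd(N)_n$ and
$L_0(M)^\new=\kd(M)_n$. The summand with $M=1$ is zero.
\end{proof}

To pass to groups we need degree $1$, where the sum need not be direct.

\begin{lem}\label{lem:degree-one}
We have $\grtm(N)_1=\grtmd(N)_1+\sum_q\iota_q\,\fk(N/q)_1$, where $q$ runs over
the prime factors of $N$.
\end{lem}

\begin{proof}
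Identify a function $f$ on $C_N$ with $\sum_af(a)B(a)$, and let $V(N)$ be the
space of even functions. In degree $1$, the mixed pentagon equation says that
$\varphi=0$ and $\psi=f$ for some $f$. Equation \eqref{octagon} says that
$f(a)-f(-a)$ is constant, that is, $f$ is even. Then \eqref{special} holds. So
$$\grtm(N)_1=\fk(N)_1=\{f\in V(N):f(0)=0\}.$$
Let $R$ be the right side of the formula to be proved, and put
$R'=R+\kk B(0)$. It suffices to show that $R'=V(N)$.

Lemma \ref{lem:splitting} with $L=L_0=V$ gives
$V(N)=V(N)^\new+\sum_q\iota_qV(N/q)$. We have $V(N)^\new\subset R'$ and
$V(N/q)=\fk(N/q)_1+\kk B(0)$. It remains to show that $\iota_qB(0)\in R'$ for
each $q\mid N$.

Let $q^v$ be the exact power of $q$ dividing $N$, and for $0\leqslant j\leqslant v$
let $\chi_j$ be the characteristic function of $C_{q^j}$. Then $\chi_0=B(0)$,
$\chi_1=\iota_qB(0)$, and
$$\chi_j-\chi_1=\iota_q(\chi_{j-1}-\chi_0)\in R\qquad(1\leqslant j\leqslant v).$$
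Define $f(a)=1/(q^j-q^{j-1})$ if $a$ has order $q^j$ with $j\geqslant1$, and
$f(a)=0$ otherwise. Summing over fibres gives $D_qf=B(0)$, and $D_\ell f=0$ for
the other primes $\ell\mid N$. So $f\in\grtmd(N)_1$. On the other hand
$f=\sum_{j=0}^v\lambda_j\chi_j$ with $\sum_{j\geqslant1}\lambda_j=f(1/q)\neq0$.
Hence $f\equiv f(1/q)\chi_1$ modulo $R'$, and $\chi_1\in R'$.
\end{proof}

\begin{thm}\label{thm:factorization}
Let $q_1,\dots,q_r$ be the prime factors of $N$. Then
\begin{align*}
\GRTM(N)&=\GRTMD(N)\circ\iota_{q_1}\mathrm K(N/q_1)\circ\cdots\circ
\iota_{q_r}\mathrm K(N/q_r),\\
\Pseudo(N)&=\Psdist(N)\circ\iota_{q_1}\mathrm K(N/q_1)\circ\cdots\circ
\iota_{q_r}\mathrm K(N/q_r).
\end{align*}
\end{thm}

\begin{proof}
By Theorem \ref{thm:decomposition} and Lemma \ref{lem:degree-one}, the Lie
algebras of the $r+1$ subgroups in the first formula span $\grtm(N)$ in each
degree. Suppose that $x\in\GRTM(N)$ agrees in degrees $<n$ with a product
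$x_0\circ\cdots\circ x_r$ of elements of these subgroups. The discrepancy in
degree $n$ is a sum $\psi_0+\cdots+\psi_r$ of elements of their Lie algebras.
Elements of degree $n$ are central modulo higher degrees, so replacing each $x_i$
by $x_i\circ\exp\psi_i$ removes the discrepancy. This process converges and
proves the first formula. For the second, apply the first to a point of
$\Psdist(N)$.
\end{proof}

We now show that the inflated summands are not zero.

\begin{lem}\label{lem:nonzero}
If $M\geqslant2$ and $n\geqslant4$ is even, then $\kd(M)_n\neq0$.
\end{lem}

\begin{proof}
The Lie algebra $\fm(2)$ is free on generators $s_1,s_3,s_5,\dots$ of degrees
$1,3,5,\dots$, and it injects into $\grtmd(2)$ \cite{De}. Since $\grt$ is zero in
degree $1$, the image of $(\mathrm{ad}\,s_1)^{n-3}s_3$ is a non-zero element of
$\kd(2)_n$.

Let $M\geqslant3$. By the description of the motivic image in depth one
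\cite[\S6]{DG}, there is an $s\in\fm(M)_n$ whose image has a non-zero coefficient
at some word $A^{n-1}B(a)$. As $n$ is even, $\fm(1)_n$ is spanned by brackets. So
there is a sum of brackets $s'\in\fm(M)_n$ with the same image as $s$ in
$\fm(1)$. By \eqref{linear} and \eqref{derivation}, every word occurring in a
bracket in $\grtm(M)$ contains at least two letters $B(a)$. The image of $s-s'$
is therefore a non-zero element of $\kd(M)_n$.
\end{proof}

\begin{cor}\label{cor:independent}
Let $N$ be composite, let $q$ be a prime factor of $N$, and let $n\geqslant4$ be
even. There is an element of $\grtm(N)_n$ that satisfies
\eqref{prime-distribution} at every prime other than $q$, but not at $q$.
Consequently $\grtmd(N)$, and with it the image of $\fm(N)$, has infinite
codimension in $\grtm(N)$.
\end{cor}

\begin{proof}
Choose $0\neq\psi\in\kd(N/q)_n$. By Lemma \ref{lem:commutation}, we have
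$D_q\iota_q\psi\neq0$, while $D_\ell\iota_q\psi=\iota_qD_\ell\psi=0$ for the
other primes $\ell\mid N$.
\end{proof}

Together with \cite{EF}, this shows that $\GRTM(N)=\GRTMD(N)$ if and only if $N$
is $1$ or a prime.

\begin{rem}
For $N=4$ the difference can be computed exactly. By Theorem
\ref{thm:decomposition}, the quotient $\grtm(4)_n/\grtmd(4)_n$ is isomorphic to
$\kd(2)_n$ for $n\geqslant2$. By \cite{H,De} and Theorem \ref{thm:DD}, $\kd(2)$
is isomorphic to the ideal generated by $s_1$ in the free Lie algebra on
$s_1,s_3,s_5,\dots$.
\end{rem}

\section{Mixed pentagon over non-cyclic groups}\label{sec:noncyclic}

The distribution relation of \cite{EF} holds for all subgroups of $\Gamma$ at
once. When $\Gamma$ is not cyclic, these relations constrain $g$.

\begin{prop}\label{prop:depth}
Let $r\geqslant1$, and suppose that $\Gamma$ has a solvable subgroup $G$ that
cannot be generated by $r$ elements. If $(g,h)$ is a solution over $\Gamma$, then
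$c_w(g)=0$ for every non-empty word $w$ with at most $r$ letters $B$.
\end{prop}

\begin{proof}
Let $H$ be a subgroup of $G$. Restrict $h$ to $H$ by $\delta$, and then apply
$\pi$ with $K=H$. By Lemmas \ref{lem:change} and \ref{lem:trivial}, the result is
$e^{cB}g$ for some $c\in\kk$.

Suppose first that $w$ begins with $A$. Let it have $m\geqslant1$ letters $A$ and
$d\leqslant r$ letters $B$. For $\mathbf a=(a_1,\dots,a_d)\in G^d$, let
$w(\mathbf a)$ be obtained by replacing the $i$-th letter $B$ by $B(a_i)$. Since
$c_w(e^{cB}g)=c_w(g)$, we have
$$\sum_{\mathbf a\in H^d}c_{w(\mathbf a)}(h)=|H|^{-m}c_w(g).$$
Let $\mu$ be the M\"obius function of the lattice of subgroups of $G$. M\"obius
inversion gives
$$\sum_{\mathbf a\text{ generates }G}c_{w(\mathbf a)}(h)
=|G|^{-m}P_G(-m)\,c_w(g),\qquad
P_G(s):=\sum_{H\leqslant G}\frac{\mu(H,G)}{[G:H]^{s}} .$$
The sum on the left is empty. For a solvable group, Gasch\"utz's formula
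(\cite{G}; see also \cite{Br}) is the identity of finite Dirichlet series
$$P_G(s)=\prod_i\bigl(1-k_in_i^{-s}\bigr),$$
where the $n_i\geqslant2$ are the orders of the factors of a chief series and the
$k_i$ are non-negative integers. No factor $1-k_in_i^m$ vanishes, so $c_w(g)=0$.

Next, $g$ is group-like and $c_B(g)=0$. Hence $c_{B^k}(g)=0$ for $k\geqslant1$.
The shuffle relation for $B$ and $B^{k-1}Aw'$ expresses $k\,c_{B^kAw'}(g)$ by
coefficients of words that begin with $B^{k-1}A$ and have the same number of
letters $B$. Induction on $k$ finishes the proof.
\end{proof}

\begin{thm}\label{thm:cyclic}
For a finite group $\Gamma$, the following are equivalent.

(1). The group $\Gamma$ is cyclic.

(2). Every element of $\mathrm M_1$ and every element of $\GRT$ is the first
component of a solution over $\Gamma$.

(3). Some element of $\mathrm M_1$ is the first component of a solution over
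$\Gamma$.

(4). Some solution $(g,h)$ over $\Gamma$ has $c_{A^mB}(g)\neq0$ for some
$m\geqslant1$.
\end{thm}

\begin{proof}
The implication (1)$\Rightarrow$(2) is Theorem \ref{thm:lifting} with $M=1$. The
implications (2)$\Rightarrow$(3)$\Rightarrow$(4) hold because $\mathrm M_1$ is
non-empty and its elements have $c_{AB}\neq0$ \cite{Dr}.

Suppose that $\Gamma$ is not cyclic. Then it has a solvable non-cyclic subgroup.
Indeed, either some Sylow subgroup is not cyclic, or all Sylow subgroups are
cyclic and $\Gamma$ itself is solvable by the theorem of H\"older, Burnside and
Zassenhaus. Proposition \ref{prop:depth} with $r=1$ shows that (4) fails.
\end{proof}

For $\Gamma=(\Z/2\Z)^2$, Proposition \ref{prop:depth} controls only the words
with one letter $B$. A second consequence of the mixed pentagon equation
controls all words.

Consider the free Lie algebra on $t$ and $x$, and put $y=-t-x$. For group-like
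series $u,u'$ in $t$ and $x$, write $u\sim u'$ if $u=e^{\lambda x}u'e^{\nu t}$
for some $\lambda,\nu\in\kk$. This is an equivalence relation. It is preserved by
the substitution $(t,x)\mapsto(2t,2x)$.

\begin{lem}\label{lem:quadratic}
Let $\Gamma$ be an elementary abelian $2$-group, written additively, and let
$\alpha,\beta$ be non-zero elements of $\Gamma$, possibly equal. Let
$\mathbf 1_b$ be the characteristic function of $\{b\}$. Every solution $(g,h)$
over $\Gamma$ satisfies
\begin{equation}\label{quadratic}
h\bigl(t;\,(\mathbf 1_0+\mathbf 1_{\alpha+\beta})(a)\,x
+(\mathbf 1_\alpha+\mathbf 1_\beta)(a)\,y\bigr)\sim g(t,x).
\end{equation}
\end{lem}

\begin{proof}
For $v\in\Gamma$, define $\rho_v$ on the generators of $\ft_{4,\Gamma}$ by
\begin{gather*}
t^{14}\mapsto t,\qquad t^{23}(v)\mapsto t,\\
t^{34}(0)\mapsto x,\qquad t^{34}(\beta)\mapsto y,\qquad
t^{24}(v)\mapsto y,\qquad t^{24}(v+\beta)\mapsto x.
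\end{gather*}
Here $t^{ij}(a)=t^{ji}(a)$, and all other generators are sent to $0$.

We check that $\rho_v$ is a Lie algebra morphism. The relations \eqref{rel1} say
that each member of a triple $\bigl(t^{23}(a),t^{34}(b),t^{24}(a+b)\bigr)$
commutes with the sum of the three. If $a=v$, the image of the triple is
$(t,x,y)$, $(t,y,x)$ or $(t,0,0)$. If $a\neq v$, the image is $(0,x,x)$ or
$(0,y,y)$, or it has at most one non-zero entry. As $t+x+y=0$, \eqref{rel1} is
respected in every case. For \eqref{rel2}, note that all $t^{1i}$, all $t^{ij}$
and all $t^{23}(a)$ are sent to multiples of $t$, and that
$t^{1i}+t^{14}+t^{i4}$ is sent to $t+x+y=0$ for $i=2,3$.

Put
\begin{align*}
L&=h\bigl(t;\,\mathbf 1_0(a)\,x+\mathbf 1_\beta(a)\,y\bigr),\\
Q_v&=h\bigl(t;\,(\mathbf 1_0+\mathbf 1_{v+\beta})(a)\,x
+(\mathbf 1_v+\mathbf 1_\beta)(a)\,y\bigr),
\end{align*}
and apply $\rho_v$ to \eqref{pentagon}. Since $t+y=-x$, the arguments of the
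first factor become multiples of $x$. The arguments of the last factor become
multiples of $t$. We obtain
$$L\sim g\bigl(\mathbf 1_0(v)\,t,\,x\bigr)\,Q_v .$$
For $v=0$, all the arguments of $Q_0$ are multiples of $t$, so $L\sim g(t,x)$.
For $v=\alpha$, we have $g(0,x)=1$ by \eqref{linear}, so $L\sim Q_\alpha$. Hence
$Q_\alpha\sim g(t,x)$.
\end{proof}

\begin{rem}
For $\Gamma=\Z/2\Z$, formula \eqref{quadratic} expresses compatibility with the
covering $z\mapsto4z/(1+z)^2$. It belongs to a known family of relations between
associators of levels $1$ and $2$, which includes the Broadhurst duality; see
\cite{E2,EF,H}. What we use is that it persists over larger groups, where the
double points $z=\pm1$ are replaced by pairs of distinct labels.
\end{rem}

\begin{thm}\label{thm:Klein}
Suppose that the Sylow $2$-subgroups of $\Gamma$ are not cyclic. Then $g=1$ for
every solution $(g,h)$ over $\Gamma$.
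\end{thm}

\begin{proof}
A non-cyclic $2$-group has $(\Z/2\Z)^2$ as a quotient. By Lemma \ref{lem:change}
we may assume that $\Gamma=\{0,\alpha,\beta,\alpha+\beta\}$. Put
$K=\{0,\alpha+\beta\}$. Let $Q(t,x)$ be the image of $h$ under
$$A\mapsto t,\qquad B(a)\mapsto x\ \ (a\in K),\qquad
B(a)\mapsto y\ \ (a\notin K).$$
Lemma \ref{lem:quadratic} gives $Q(t,x)\sim g(t,x)$.

Now apply Lemma \ref{lem:quadratic} to the solution $(g,\pi h)$ over
$\Gamma/K=\{\bar0,\bar\alpha\}$, taking both non-zero elements equal to
$\bar\alpha$. The left side of \eqref{quadratic} is then the image of $\pi h$
under $A\mapsto t$, $B(\bar0)\mapsto2x$, $B(\bar\alpha)\mapsto2y$. Since $\pi$
sends $A$ to $2A$, this image is $Q(2t,2x)$. Therefore
$$g(t,x)\sim Q(2t,2x)\sim g(2t,2x).$$
Write $g(2t,2x)=e^{\lambda x}g(t,x)e^{\nu t}$. By \eqref{linear}, comparison in
degree $1$ gives $\lambda=\nu=0$. So the part $g_n$ of degree $n$ satisfies
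$2^ng_n=g_n$, and it vanishes for every $n\geqslant1$.
\end{proof}

We close with two questions. The first asks whether Theorem \ref{thm:Klein}
holds at odd primes.

\begin{q}
Is $g=1$ for every solution $(g,h)$ over a non-cyclic finite group?
\end{q}

By Corollary \ref{cor:independent}, $\grtm(N)$ can be motivic only if $N$ is $1$
or a prime. It is motivic for $N=1$ and $N=2$. The morphism
$\fm(3)\to\grtm(3)$ is injective \cite{De}, and we have not been able to prove
that it is surjective.

\begin{q}\label{q:three}
Is $\grtm(3)$ free on one generator in each degree $1,2,3,\dots$?
\end{q}

\end{document}
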